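\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\id}{{\rm id}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Sp}{{\rm Spin}(7)}
\newcommand{\spin}{\mathfrak{spin}(7)}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Xx}{{\mathcal X}}
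\newcommand{\Yy}{{\mathcal Y}}
\newcommand{\Dd}{{\mathcal D}}

\begin{document}

\title[Non-existence and non-compactness for dDT connections]{Non-existence and non-compactness for deformed Donaldson--Thomas connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deformed Donaldson--Thomas (dDT) connections are the mirrors of associative and Cayley cycles. It has been hoped that they obey a compactness theorem like the one for Yang--Mills connections, and that counting them gives invariants of $G_2$- and ${\rm Spin}(7)$-manifolds. We show that both expectations fail.

We prove a Chern number inequality for ${\rm Spin}(7)$-dDT connections. It gives a line bundle over a compact manifold with holonomy ${\rm Spin}(7)$ which has exactly one dDT connection at large radius and none at small radius. We also construct a compact manifold with holonomy $G_2$ and a line bundle whose moduli space is a point at large radius and carries a free involution at small radius, for an open set of torsion-free $G_2$-structures. In both cases compactness is lost at a finite radius. Finally, we show that $\varepsilon$-regularity is false for dDT connections, and that a weak limit of dDT connections of bounded volume can violate the equation at every point.
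\end{abstract}

\keywords{mirror symmetry, deformed Donaldson--Thomas, special holonomy, compactness}
\subjclass[2020]{Primary: 53C07, Secondary: 53C29, 53C38, 32W20}
\maketitle

\tableofcontents

\section{Introduction}

Mirror symmetry exchanges calibrated submanifolds with connections. For the exceptional holonomy groups, Lee and Leung \cite{LL} used the real Fourier--Mukai transform to introduce \emph{deformed Donaldson--Thomas (dDT) connections}, and Kawai and Yamamoto \cite{KYFM} determined the equations that are mirror to the Cayley condition. Write the curvature of a Hermitian connection of a line bundle $L\to X$ as $\ii F$, so that $F$ is a real closed 2-form in the class $-2\pi c_1(L)$. For a $G_2$-structure $\varphi$, the dDT equation is
\begin{equation}\label{eq:G2}
F\wedge *\varphi=\frac16F^3,
\end{equation}
and for a $\Sp$-structure $\Phi$, it is
\begin{equation}\label{eq:Spin7}
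\pi^2_7\left(F-\frac16*F^3\right)=0\quad\mbox{and}\quad \pi^4_7(F^2)=0.
\end{equation}
We denote by $\Mm(\varphi,L)$ and $\Mm(\Phi,L)$ the sets of gauge equivalence classes of smooth solutions.

A principal aim of the theory has been to count these solutions. Kawai and Yamamoto developed their deformation theory and orientations in \cite{KY,KYSpin7}, and proposed to define enumerative invariants in this way. They proved in \cite{KYvol} that dDT connections minimize the volume
\[
V(F)=\int_X v(F)\,\vol,\qquad v(F)=\sqrt{\det(\id_{TX}+F^\sharp)},
\]
that the minimum is topological, and suggested that existence might be governed by a stability condition. Kawai \cite{Kobs} proved existence at large radius on compact manifolds with holonomy $G_2$. In \cite{Kmono}, he proved monotonicity formulas as a first step towards a compactness theorem modelled on the Yang--Mills case \cite{Tian}, and left open the other ingredient, $\eps$-regularity. For reduced holonomy, obstructions to existence come from deformed Hermitian Yang--Mills (dHYM) connections, see \cite[Section 7]{KYvol}. To our knowledge, no obstruction was known for full holonomy, where the moduli space has expected dimension zero and counting makes sense.

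In this paper, we show that the count is not a deformation invariant and that the expected compactness theorem is false. It is enough to rescale the metric by a constant $r^2$. Below, a solution is called \emph{unobstructed} if the linearized equation is invertible modulo gauge (Subsection \ref{sec:Fredholm}).

\begin{theorem}[Theorems \ref{thm:Chern} and \ref{thm:Spin7}, Proposition \ref{prop:Joyce}]\label{main:Spin7}
Let $(X,\Phi)$ be a compact manifold with holonomy $\Sp$. If $L\to X$ admits a dDT connection which is not flat, then
\[
3\pi^2\,c_1(L)^4\cdot[X]>\left(c_1(L)^2\cup[\Phi]\right)\cdot[X].
\]
There are such manifolds with line bundles satisfying $c_1(L)^4\cdot[X]<0$. For each of them, there are $0<r_0<r_1$ with the following properties.
\begin{enumerate}
\item For $r\ge r_1$, $\Mm(r^4\Phi,L)$ is a single unobstructed point.
\item For $r\le r_0$, $\Mm(r^4\Phi,L)$ is empty. Moreover, for some $r<r_0$, $\Mm(\Phi',L)$ is empty for every $\Sp$-structure $\Phi'$, torsion-free or not, which is sufficiently $C^0$-close to $r^4\Phi$.
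\item The union of $\Mm(r^4\Phi,L)$ over $r\in[r_0,r_1]$ contains a sequence whose curvatures have no uniformly convergent subsequence.
\end{enumerate}
\end{theorem}

Thus the number of solutions drops from one to zero, and a generic small perturbation of the $\Sp$-structure does not restore it. In dimension seven there is no Chern number $c_1(L)^4$. We use instead an obstruction carried by a coassociative submanifold.

\begin{theorem}[Theorems \ref{thm:G2} and \ref{thm:example}]\label{main:G2}
There are a compact simply connected 7-manifold $X$, a line bundle $L\to X$, and a non-empty open set of torsion-free $G_2$-structures on $X$, all with holonomy $G_2$, such that for each $\varphi$ in this set there are $0<r_0<r_1$ with the following properties.
\begin{enumerate}
\item For $r\ge r_1$, $\Mm(r^3\varphi,L)$ is a single unobstructed point.
\item For $r\le r_0$, $\Mm(r^3\varphi,L)$ carries an involution without fixed points. In particular, if it is finite, it has an even number of points.
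\item The union of $\Mm(r^3\varphi,L)$ over $r\in[r_0,r_1]$ contains a sequence whose curvatures have no uniformly convergent subsequence.
\end{enumerate}
\end{theorem}

Hence no count with signs is invariant, even modulo 2, and even if it is only required to be defined for generic torsion-free structures.

The sequences in (3) have bounded volume. In Yang--Mills theory, a sequence of bounded energy subconverges smoothly outside a set of codimension four, and the limit solves the same equation. Our last theorem shows that nothing of this kind holds locally for dDT connections. Let $B\subset\C^2$ be the unit ball, and give $U=\R^3\times B$ the standard flat $G_2$-structure.

\begin{theorem}[Theorem \ref{thm:local}]\label{main:local}
\begin{enumerate}
\item There are smooth dDT connections over $U$ such that $\int_A(v(F_j)-1)\,\vol\to0$ for every compact $A\subset U$, while $\sup_O|F_j|\to\infty$ for every non-empty open $O\subset U$.
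\item There is a constant solution $F_0$ of \eqref{eq:G2} such that, for every plurisubharmonic function $\phi$ on $B$, the current $F_0+\ii\p\bar\p\phi$ is a limit of curvatures of smooth dDT connections with locally bounded volumes. If $\phi$ is smooth and strictly plurisubharmonic, the limit is smooth and satisfies \eqref{eq:G2} at no point.
\end{enumerate}
\end{theorem}

Part (1) answers the $\eps$-regularity problem of \cite{Kmono} in the negative. Taking the product with a line gives the same statements for $\Sp$-dDT connections.

Three questions remain open. We do not prove that the moduli space in Theorem \ref{main:G2} (2) is empty. We do not identify the singularities that form in part (3) of Theorems \ref{main:Spin7} and \ref{main:G2}. We also do not exclude an invariant which counts singular objects together with dDT connections, in the spirit of the proposal of Donaldson and Segal \cite{DS} for $G_2$-instantons. Our results show that such extra terms would be necessary.

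The contents are arranged as follows. Section \ref{sec:basic} gives a normal form for the dDT equations and recalls the properties of the volume. In Section \ref{sec:ray}, we show that solutions can disappear only through a loss of compactness. Sections \ref{sec:Spin7}, \ref{sec:G2} and \ref{sec:local} prove the three theorems in order. Appendix \ref{app} lists the notation.

\section{Basics on dDT connections}\label{sec:basic}

\subsection{Conventions}
We follow the conventions of \cite{KYFM}. On $\R^8=\R e_0\oplus\R^7$,
\[
\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\qquad \Phi=e^0\wedge\varphi+*_7\varphi .
\]
We identify 2-forms with skew-symmetric endomorphisms. Then $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21}$ with $\Lambda^2_{21}=\spin$. Writing $F=F_7+F_{21}$, we have
\begin{equation}\label{eq:eigen}
*(F\wedge\Phi)=3F_7-F_{21}.
\end{equation}
The K\"ahler form $\om=e^{01}+e^{23}+e^{45}+e^{67}$ lies in $\Lambda^2_7$. Its stabilizer in $\Sp$ is ${\rm SU}(4)$, whose diagonal torus is a maximal torus of $\Sp$.

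A real 2-form satisfying \eqref{eq:G2} or \eqref{eq:Spin7} is called a \emph{dDT form}. On a manifold, we also require it to be smooth and closed. If $b^1(X)=0$, the curvature identifies the moduli space with the set of dDT forms in the class $-2\pi c_1(L)$. Comparing the weights of the terms in the equations, we see that
\begin{equation}\label{eq:scale}
F \mbox{ is dDT for } r^3\varphi \mbox{ or } r^4\Phi
\quad\Longleftrightarrow\quad
r^{-2}F\mbox{ is dDT for }\varphi\mbox{ or }\Phi .
\end{equation}

\subsection{The normal form}
The description in this subsection goes back to Mari\~no, Minasian, Moore and Strominger \cite{MMMS}. Related normal forms are used in \cite{KYSpin7}. We include the short proofs.

\begin{lemma}\label{lem:normal}
A 2-form on $\R^8$ is dDT if and only if it is $\Sp$-conjugate to
\begin{equation}\label{eq:normal}
\lambda_0e^{01}+\lambda_1e^{23}+\lambda_2e^{45}+\lambda_3e^{67}\qquad\mbox{with}\qquad \sigma_1=\sigma_3,
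\end{equation}
where $\sigma_k$ is the $k$-th elementary symmetric function of $\lambda_0,\dots,\lambda_3$.
\end{lemma}

\begin{proof}
Recall that $\Lambda^4_7=\mathfrak{so}(8)\cdot\Phi$. For $\xi\in\mathfrak{so}(8)$, \eqref{eq:eigen} gives
\[
\la F^2,\xi\cdot\Phi\ra=-2\la\xi\cdot F,*(F\wedge\Phi)\ra=-8\la\xi\cdot F,F_7\ra .
\]
Hence $\pi^4_7(F^2)=0$ if and only if $[F,F_7]=0$. Suppose this holds. If $F_7=0$, then $F$ is conjugate to an element of the diagonal Cartan subalgebra. If $F_7\ne0$, we may assume that $F_7$ is a multiple of $\om$, since $\Sp$ is transitive on the unit sphere of $\Lambda^2_7$. Then $F$ has type $(1,1)$ and is diagonalized by ${\rm SU}(4)$. Conversely, a diagonal form has $F_7=\sigma_1\om/4$, which commutes with it. For a diagonal form, the left side of the first equation of \eqref{eq:Spin7} is $(\sigma_1-\sigma_3)\om/4$.
\end{proof}

For the form \eqref{eq:normal}, we have $\sigma_2=\la F^2,\Phi\ra/2$ and $\sigma_4=*F^4/24$. Set $\theta_j=\arctan\lambda_j\in(-\pi/2,\pi/2)$. Since
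\[
1-\sigma_2+\sigma_4+\ii(\sigma_1-\sigma_3)=\prod_j(1+\ii\lambda_j)=v(F)\,e^{\ii\sum\theta_j},
\]
a dDT form has $\sum\theta_j\in\{0,\pm\pi\}$ and satisfies
\begin{equation}\label{eq:calibrated}
\vol-\frac12F^2\wedge\Phi+\frac1{24}F^4=\pm v(F)\,\vol .
\end{equation}

\begin{definition}
A dDT form is \emph{principal} if the sign in \eqref{eq:calibrated} is positive, that is, if $\sum\theta_j=0$. We denote by $K\subset\Lambda^2$ the set of principal dDT forms.
\end{definition}

Let $\Theta(F)=\operatorname{artanh}F$, in the sense of matrix functions. This map replaces each $\lambda_j$ by $\theta_j$. It is an ${\rm O}(8)$-equivariant diffeomorphism from $\Lambda^2$ onto the convex set of 2-forms of operator norm less than $\pi/2$. Set
\[
P=\pi^2_7\circ\Theta:\Lambda^2\longrightarrow\Lambda^2_7 .
\]
Then $P$ is a submersion and $dP_0=\pi^2_7$.

\begin{lemma}\label{lem:elliptic}
We have $K=P^{-1}(0)$. For $F\in K$, the kernel of $dP_F$ contains no non-zero decomposable 2-form.
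\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:normal} by conjugating $\Theta(F)\in\spin$ into the Cartan subalgebra. The Cayley transform $R(F)=(1+F)(1-F)^{-1}=\exp(2\Theta(F))$ therefore maps $K$ into $\Sp$. For $\beta\in T_FK=\ker dP_F$, we obtain
\[
\gamma:=R(F)^{-1}dR_F(\beta)=2(1+F)^{-1}\beta(1-F)^{-1}\in\spin .
\]
If $\beta$ has rank at most two, so does $\gamma$. Then $|\gamma|^2\vol=-\gamma^2\wedge\Phi=0$, and hence $\beta=0$.
\end{proof}

\subsection{The volume}
We have $v(F)=|e^F|$, where $e^F=\sum F^k/k!$. By the mirror of the Cayley equality \cite{KYvol}, the left side of \eqref{eq:calibrated} has norm at most $v(F)$ for every 2-form $F$. Thus, on a compact connected $\Sp$-manifold, \emph{a dDT form minimizes $V$ in its cohomology class}, and its volume is the absolute value of the integral of the left side of \eqref{eq:calibrated}.

The next lemma, due to Kawai and Yamamoto \cite{KYFM,KYvol}, allows us to work in dimension eight.

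\begin{lemma}\label{lem:reduction}
Let $(X,\varphi)$ be a compact connected $G_2$-manifold, and give $S^1\times X$ the structure $\Phi=dx\wedge\varphi+*_7\varphi$. Pullback is a bijection from the dDT forms in a class of $H^2(X;\R)$ to the dDT forms in the pulled back class.
\end{lemma}

\begin{proof}
By \cite[Lemma 7.1]{KYFM}, a form on $X$ is dDT if and only if its pullback is. Let $F=G_x+dx\wedge b_x$ be a dDT form in the pulled back class. The pullback of each $G_x$ is cohomologous to $F$, so its volume is at least $V(F)$. Averaging over $x$, we get $V(F)\le\int_{S^1\times X} v(G_x)\,\vol$. Since $v(F)^2\ge v(G_x)^2+|b_x|^2$, we have $b_x=0$. Then $G_x$ is independent of $x$ because $dF=0$.
\end{proof}

\section{The moduli space along a ray of metrics}\label{sec:ray}

In this section, $(M,\Phi)$ is a compact connected $\Sp$-manifold such that
\begin{equation}\label{eq:H}
\mbox{every harmonic 2-form on $M$ lies in }\Om^2_{21}.
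\end{equation}
This holds if $M$ has holonomy $\Sp$, and if $M=S^1\times X$ where $X$ has holonomy $G_2$, see \cite[Chapter 10]{Jbook}. Fix a harmonic 2-form $\alpha$. In view of \eqref{eq:scale}, we fix $\Phi$ and vary the class $s[\alpha]$, where $s=r^{-2}$.

\subsection{The Fredholm map}\label{sec:Fredholm}

\begin{lemma}\label{lem:principal}
Every dDT form on $M$ is principal.
\end{lemma}

\begin{proof}
The sign in \eqref{eq:calibrated} is constant on $M$. If it is negative, then $\sigma_2=1+\sigma_4+v(F)>0$ everywhere, because $v(F)\ge|\sigma_4|$. But $\int_MF^2\wedge\Phi\le0$, as we see from \eqref{eq:eigen} and \eqref{eq:H} by replacing $F$ with its harmonic part.
\end{proof}

Let $\Xx$ be the space of coexact 1-forms of Sobolev class $L^2_7$, and let $\Yy$ be the space of $L^2_6$ sections of $\Lambda^2_7$. Define a smooth map
\[
\Psi:\R\times\Xx\longrightarrow\Yy,\qquad \Psi(s,a)=P(s\alpha+da).
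\]
For a section $F$ of $K$, set $D_Fb=dP_F(db)$. By Lemma \ref{lem:elliptic}, the operator
\[
\Dd_F=(d^*,D_F):\Om^1\longrightarrow\Om^0\oplus\Om^2_7
\]
has injective symbol. Both bundles have rank eight, so it is elliptic. Hence $D_F:\Xx\to\Yy$ is Fredholm.

Up to constant factors, $\Dd_0=(d^*,\pi^2_7d)$ is the Dirac operator of $M$. By the Lichnerowicz formula, its kernel and cokernel consist of parallel sections. It follows from \eqref{eq:H} that $D_0:\Xx\to\Yy$ is invertible. The path $\Theta^{-1}(t\Theta(F))$, $0\le t\le1$, lies in $K$, so every $D_F$ has index zero. We call a dDT form $F$ \emph{unobstructed} if $D_F$ is invertible. In the $G_2$ case, we apply this definition to the pullback to $S^1\times X$.

\begin{lemma}\label{lem:regularity}
The zeros of $\Psi$ are smooth. If $\Psi(s_j,a_j)=0$ and $F_j=s_j\alpha+da_j$ converges uniformly, with $s_j$ bounded, then a subsequence of $(s_j,a_j)$ converges in $C^\infty$.
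\end{lemma}

\begin{proof}
Differentiate $d^*a=0$ and $P(F)=0$ covariantly along a vector field $Y$. Since $\Phi$ is parallel, we obtain
\begin{equation}\label{eq:diff}
\Dd_F(\nabla_Ya)=R_Y(s,a,\nabla a).
\end{equation}
Here $R_Y$ is smooth, and it is $O(1+|a|+|\nabla a|)$ when $s$ and $F$ are bounded. As $L^2_7\subset C^{2,\gamma}$, Schauder theory shows that zeros are smooth.

For the sequence, Hodge theory bounds $a_j$ in $L^p_1$ for every $1<p<\infty$. The coefficients of $\Dd_{F_j}$ converge uniformly to those of an elliptic operator, so the $L^p$ estimate for \eqref{eq:diff} holds with a uniform constant. Thus $a_j$ is bounded in $L^p_2$, and hence in $C^{1,\gamma}$. Schauder estimates then bound all derivatives.
\end{proof}

\subsection{The large radius end}
We need the following auxiliary statement. In the $G_2$ case, the existence part is a theorem of Kawai \cite{Kobs}.

\begin{lemma}\label{lem:large}
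There is $s_0>0$ such that, for $0\le s\le s_0$, the class $s[\alpha]$ contains exactly one dDT form $F_s$. It is unobstructed and depends smoothly on $s$.
\end{lemma}

\begin{proof}
Since $\Psi(0,0)=0$ and $D_0$ is invertible, the implicit function theorem gives a smooth family of unobstructed solutions $F_s$ with $F_0=0$.

For uniqueness, we claim that if $|G_0|$ is small, then
\begin{equation}\label{eq:support}
v(G)>\ell(G):=v(G_0)+dv_{G_0}(G-G_0)\qquad\mbox{for all }G\ne G_0 .
\end{equation}
As $v(G)=1+|G|^2/2+O(|G|^4)$, the function $v$ is strictly convex on some ball $\{|G|\le\rho\}$. This proves \eqref{eq:support} on the ball, and shows that $\ell(0)\le1$. Outside the ball, $v(G)\ge\sqrt{1+|G|^2}\ge1+c|G|$ for some $c>0$, whereas $\ell(G)\le1+|dv_{G_0}||G|$. The claim follows because $dv_0=0$.

Let $F$ be any dDT form in $s[\alpha]$. Both $F$ and $F_s$ minimize $V$ in this class. Thus $V(F)=V(F_s)$ and $\int_Mdv_{F_s}(F-F_s)\,\vol=0$. By \eqref{eq:support}, $F=F_s$ when $s$ is small.
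\end{proof}

\subsection{Loss of compactness}

\begin{proposition}\label{prop:continuation}
Let $\Gamma$ be a finite group acting on $M$ and preserving $\Phi$ and $\alpha$. Suppose that $s_1[\alpha]$ contains no $\Gamma$-invariant dDT form for some $s_1>0$. Then $s_1>s_0$, and there are $s_j\in[s_0,s_1]$ and $\Gamma$-invariant dDT forms $F_j\in s_j[\alpha]$ with no uniformly convergent subsequence.
\end{proposition}

\begin{proof}
The forms $F_s$ of Lemma \ref{lem:large} are invariant by uniqueness, so $s_1>s_0$. Restrict $\Psi$ to a map $[0,s_1]\times\Xx^\Gamma\to\Yy^\Gamma$, and let $Z$ be its zero set. Along $Z$, the derivative in $a$ is Fredholm of index zero, because the homotopy used in Subsection \ref{sec:Fredholm} is equivariant. Suppose that no sequence as in the statement exists. Then $Z$ is compact by Lemmas \ref{lem:regularity} and \ref{lem:large}.

Choose a finite-dimensional subspace $E\subset\Yy^\Gamma$ which, together with the image of $\p\Psi/\p a$, spans $\Yy^\Gamma$ at every point of $Z$. The same holds on an open neighbourhood $O$ of $Z$, on which the index is still zero, and which we may take disjoint from $\{s=s_1\}$. Then $N=O\cap\Psi^{-1}(E)$ is a manifold of dimension $\dim E+1$ with boundary $N\cap\{s=0\}$.

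Let $N'$ be a relatively compact open neighbourhood of $Z$ in $N$. By Sard's theorem, there are arbitrarily small regular values $e\in E$ of $\Psi|_N$ and $\Psi|_{\p N}$. For such $e$, the set $N'\cap\Psi^{-1}(e)$ is a compact 1-manifold. It has exactly one boundary point, since $(0,0)$ is the only zero on $\p N$ and it is non-degenerate. This is impossible.
\end{proof}

\section{Non-existence on $\Sp$-manifolds}\label{sec:Spin7}

In this section, we prove Theorem \ref{main:Spin7}. We omit the fundamental class from characteristic numbers.

\begin{theorem}\label{thm:Chern}
Let $(X,\Phi)$ be a compact manifold with holonomy $\Sp$. If $L\to X$ admits a dDT connection which is not flat, then $3\pi^2c_1(L)^4>c_1(L)^2\cup[\Phi]$.
\end{theorem}

\begin{remark}
The right side is $-\|c_1(L)\|^2$, where the norm is the $L^2$ norm of the harmonic representative. Chern number inequalities for dHYM connections on K\"ahler 4-folds were obtained by Han and Jin \cite{HJ}. Here there is no complex structure, and Lemma \ref{lem:normal} takes its place.
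\end{remark}

\begin{proof}
We have
\[
\int_X\sigma_2\,\vol=2\pi^2c_1(L)^2\cup[\Phi],\qquad \int_X\sigma_4\,\vol=\frac23\pi^4c_1(L)^4 .
\]
By Lemma \ref{lem:principal}, it suffices to show that $9\sigma_4-\sigma_2>0$ for every non-zero $F\in K$.

If $\sigma_4\ge0$, then \eqref{eq:calibrated} gives $9\sigma_4-\sigma_2=v(F)-1+8\sigma_4>0$.

If $\sigma_4<0$, we may assume, after reordering and replacing $F$ by $-F$, that
\[
(\lambda_0,\lambda_1,\lambda_2,\lambda_3)=(\lambda,-t_1,-t_2,-t_3),\qquad \lambda,t_1,t_2,t_3>0 .
\]
Let $p_k$ be the elementary symmetric functions of $t_1,t_2,t_3$. Since $F$ is principal, $\sum\arctan t_j=\arctan\lambda<\pi/2$. Hence $1-p_2={\rm Re}\prod(1+\ii t_j)>0$. The equation $\sigma_1=\sigma_3$ reads $\lambda(1-p_2)=p_1-p_3$. We also have $\sigma_2=p_2-\lambda p_1$ and $\sigma_4=-\lambda p_3$. The elementary inequalities $9p_3\le p_1p_2<p_1$ and $p_1^2\ge3p_2$ now give
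\[
\begin{aligned}
9\sigma_4-\sigma_2&=\lambda(p_1-9p_3)-p_2\ge\lambda p_1(1-p_2)-p_2\\
&=p_1(p_1-p_3)-p_2\ge\frac89p_1^2-p_2>0 .
\end{aligned}
\]
\end{proof}

\begin{theorem}\label{thm:Spin7}
Let $(X,\Phi)$ be a compact manifold with holonomy $\Sp$, and let $L$ be a line bundle with $c_1(L)^4<0$. Then (1)--(3) of Theorem \ref{main:Spin7} hold, with
\[
r_0^4=\frac{3\pi^2\,|c_1(L)^4|}{\|c_1(L)\|^2}.
\]
\end{theorem}

\begin{proof}
Let $\alpha$ be the harmonic form in $-2\pi c_1(L)$. Part (1) is Lemma \ref{lem:large} with $r_1=s_0^{-1/2}$. Theorem \ref{thm:Chern}, applied to $r^4\Phi$, shows that there is no solution for $r\le r_0$. Part (3) then follows from Proposition \ref{prop:continuation} with $\Gamma$ trivial.

It remains to treat perturbations. For $r^4\Phi$ and any closed $F\in[\alpha]$, the integral of the left side of \eqref{eq:calibrated} is
\[
\mathcal Z(r)=r^8\Vol(X)+2\pi^2r^4\|c_1(L)\|^2+\frac23\pi^4c_1(L)^4 .
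\]
We have $\mathcal Z(0)<0<\mathcal Z(r_0)$, so $\mathcal Z(r)=0$ for some $r\in(0,r_0)$. Let $F\in[\alpha]$ be a dDT form for a $\Sp$-structure $\Phi'$, and mark quantities defined by $\Phi'$ with a prime. The identity \eqref{eq:calibrated} holds for $\Phi'$ with a constant sign. Both $1$ and $|F^2/2|'$ are at most $v'(F)$. Therefore, if $\Phi'$ is sufficiently $C^0$-close to $r^4\Phi$, replacing $\Phi'$ and $\vol'$ by $r^4\Phi$ and $r^8\vol$ changes the left side by at most $v'(F)\vol'/2$. The required closeness does not depend on $F$. This gives $\mathcal Z(r)\ne0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:Joyce}
There are a compact manifold $X$ with holonomy $\Sp$ and a line bundle $L\to X$ with $c_1(L)^4=-64$.
\end{proposition}

\begin{proof}
We use one of the examples of Joyce \cite[Sections 5 and 7]{J99}. The Calabi--Yau orbifold
\[
Y=\{z_0^{12}+z_1^{12}+z_2^{12}+z_3^{12}+z_4^3+z_5^3=0\}\subset\PP(1,1,1,1,4,4)
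\]
has three singular points, each modelled on $\C^4/\Z_4$. The antiholomorphic involution
\[
[z_0,\dots,z_5]\longmapsto[\bar z_1,-\bar z_0,\bar z_3,-\bar z_2,\bar z_4,\bar z_5]
\]
fixes one of them, exchanges the other two, and has no further fixed points. Blow up the two exchanged points. The exceptional divisors are copies of $\PP^3$ with normal bundle $\mathcal O(-4)$. Joyce shows that the only singular point of the quotient by the involution can be resolved so as to give a compact manifold $X$ with holonomy $\Sp$. Away from that point, the orientation of $X$ is the one induced by the complex structure.

The two divisors descend to one embedded $\PP^3\subset X$ with normal bundle $\mathcal O(-4)$. Let $c_1(L)$ be its Poincar\'e dual. Then $c_1(L)^4=(-4)^3$.
\end{proof}

\begin{remark}
This manifold is simply connected and has $b^2=1$. By Theorem \ref{thm:Chern}, for a fixed $\Phi$ only finitely many line bundles over it admit dDT connections. In contrast, every line bundle over it admits a $\Sp$-instanton, namely the connection with harmonic curvature.
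\end{remark}

\section{Non-compactness on $G_2$-manifolds}\label{sec:G2}

In this section, we prove Theorem \ref{main:G2}. We first find the obstruction, and then construct a manifold on which it does not vanish.

\subsection{An obstruction from a coassociative submanifold}
Let $(X,\varphi)$ be a compact manifold with holonomy $G_2$, and let $\iota$ be an involution of $X$ with $\iota^*\varphi=-\varphi$. Then $\iota$ is an isometry and $\iota^*(*\varphi)=*\varphi$, so $\iota^*$ preserves the equation \eqref{eq:G2}. Let $C$ be a 4-dimensional component of the fixed locus. Since $\varphi|_C=0$, it is coassociative. We orient it by $*\varphi$.

\begin{proposition}\label{prop:coassoc}
If $F$ is a dDT form on $X$ with $\iota^*F=F$, then
\[
\frac12\int_CF^2<\Vol(C).
\]
\end{proposition}

\begin{remark}
This is an analogue of the obstructions to dHYM connections given by subvarieties \cite{CJY}. There, the $(1,1)$ condition allows one to restrict the equation to a subvariety. Here, the symmetry plays that role.
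\end{remark}

\begin{proof}
Fix $p\in C$. The map $d\iota_p$ is $+1$ on $T_pC$ and $-1$ on the normal space. Hence $F_p=F_C+F_N$ has no mixed component. The group $G_2$ is transitive on coassociative planes, and the stabilizer of such a plane acts on it as ${\rm SO}(4)$. We may thus choose a $G_2$-frame in which $T_pC$ is spanned by $e_4,\dots,e_7$ and $F_C=\mu_1e^{45}+\mu_2e^{67}$. Setting $\vartheta_k=\arctan\mu_k$, we have
\[
\Theta(F_p)=\Theta(F_N)+\vartheta_1e^{45}+\vartheta_2e^{67}.
\]
By Lemmas \ref{lem:reduction}, \ref{lem:principal} and \ref{lem:elliptic}, this form is orthogonal to $\om\in\Lambda^2_7$. It has no $e^0$ component, so
\[
|\vartheta_1+\vartheta_2|=|\Theta(F_N)(e_2,e_3)|<\frac\pi2 .
\]
It follows that $1-\mu_1\mu_2=\cos(\vartheta_1+\vartheta_2)/(\cos\vartheta_1\cos\vartheta_2)>0$. Since $F^2/2$ restricts to $\mu_1\mu_2\,\vol_C$, integration gives the claim.
\end{proof}

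\begin{theorem}\label{thm:G2}
Let $(X,\varphi)$, $\iota$ and $C$ be as above. Let $L$ be a line bundle with $\iota^*c_1(L)=c_1(L)$ and $c_1(L)^2\cdot[C]>0$. Then (1)--(3) of Theorem \ref{main:G2} hold, with
\[
r_0^4=\frac{2\pi^2\,c_1(L)^2\cdot[C]}{\Vol(C)}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reduction}, we may work on $M=S^1\times X$. Let $\alpha$ be the pullback of the harmonic form in $-2\pi c_1(L)$. Part (1) is Lemma \ref{lem:large}. The map $F\mapsto\iota^*F$ is an involution of $\Mm(r^3\varphi,L)$. By Proposition \ref{prop:coassoc}, applied to $r^3\varphi$, it has no fixed point when $r\le r_0$. This proves (2). The involution $(x,p)\mapsto(-x,\iota(p))$ of $M$ preserves $\Phi$ and $\alpha$. Proposition \ref{prop:continuation}, applied to the group it generates, gives (3).
\end{proof}

\begin{remark}
If the moduli space in (2) is compact but obstructed, its virtual count is still even. Indeed, take the finite-dimensional reduction $\Psi:N\to E$ at the fixed value of $s$, with $E$ and $N$ invariant and the involution free on $N$. Then $\Psi$ is a section of the bundle $(N\times E)/\Z_2\to N/\Z_2$. A transverse perturbation of this section lifts to a perturbation of $\Psi$ with an even number of zeros.
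\end{remark}

The rest of this section proves the following theorem. Together with Theorem \ref{thm:G2}, it gives Theorem \ref{main:G2}.

\begin{theorem}\label{thm:example}
There are a compact simply connected manifold $(X,\varphi)$ with holonomy $G_2$, an involution $\iota$ with $\iota^*\varphi=-\varphi$, a component $C\cong\PP^2$ of its fixed locus, and a line bundle $L$ such that
\[
\iota^*c_1(L)=c_1(L)\quad\mbox{and}\quad c_1(L)^2\cdot[C]=9 .
\]
Moreover, every torsion-free $G_2$-structure sufficiently close to $\varphi$ is isotopic to a nearby one which $\iota$ also reverses.
\end{theorem}

The manifold is a twisted connected sum \cite{Kov,CHNP}. Its building blocks come from non-symplectic involutions of a K3 surface, as in the work of Kovalev and Lee \cite{KL}. We resolve one of the blocks in a different order, so that it contains a plane. The branch curves are all chosen to be rational, which will force the involution to survive every small deformation. Cohomology has real coefficients from now on.

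\subsection{The building blocks}
Let $q_1,q_2,q_3$ be generic positive definite real quadratic forms in three variables. The conics $Q_k=\{q_k=0\}\subset\PP^2$ meet transversally in twelve distinct points. The surface
\[
S_0=\{w^2=q_1q_2q_3\}\subset\PP(1,1,1,3)
\]
has twelve nodes. Its minimal resolution $S$ is a K3 surface, with exceptional curves $E_1,\dots,E_{12}$. It has two commuting involutions: $\rho_1$, given by $w\mapsto-w$, and the complex conjugation $\rho_2$. The quotient $S/\rho_1$ is the blow-up of $\PP^2$ at twelve points. Hence $H^2(S)^{\rho_1}$ is spanned by the $E_j$ and the pullback $h$ of the hyperplane class. Since $q_1q_2q_3>0$ on $\R^3\setminus\{0\}$, the fixed locus of $\rho_2$ is a 2-sphere.

\subsubsection*{The first block}
Let $\zeta$ be a coordinate on $\PP^1$, and let $W_1^0$ be the quotient of $\PP^1\times S_0$ by $(\zeta^{-1},\rho_1)$. It fibres over $\PP^1/\Z_2$. Near each of the two fibres over $\zeta=\pm1$, it is given by
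\[
\tilde w^2=t\,q_1q_2q_3,
\]
where $t$ is a coordinate on the base. The reduced fibre $\{t=\tilde w=0\}$ is a copy of $\PP^2$. The singular locus of $W_1^0$ consists of the conics $Q_1,Q_2,Q_3$ in these two planes, and twelve horizontal rational curves coming from the nodes of $S_0$.

Blow up the copies of $Q_1$, then the proper transforms of the copies of $Q_2$ and of $Q_3$ in this order, and finally the horizontal curves. Call the result $W_1$. Away from the points where singular curves meet, this is the usual resolution of a curve of $A_1$ singularities. At a meeting point, the equation is $\tilde w^2=txy$, and the first centre is $\{\tilde w=t=x=0\}$. The two charts of this blow-up are
\[
w'^2=t'y\quad(\tilde w=xw',\ t=xt'),\qquad\quad w'^2=x'y\quad(\tilde w=tw',\ x=tx').
\]
Two disjoint curves of $A_1$ singularities remain. They are the proper transforms of the second conic and of the horizontal curve, and only the former meets the proper transform $\{t'=w'=0\}$ of the plane. Hence $W_1$ is a projective crepant resolution. Each centre meets the plane in a Cartier divisor or not at all, so the proper transform $C$ of the plane over $\zeta=1$ is isomorphic to $\PP^2$.

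The holomorphic involution $\tau_1=(\id,\rho_1)$ lifts to $W_1$. It preserves every exceptional divisor and every component of the two singular fibres, and it fixes $C$ pointwise. The general fibre of $W_1$ is $S$. Subtract successively smaller multiples of the exceptional divisors from the sum of $h$ and the fibre class. We obtain a $\tau_1$-invariant K\"ahler class on $W_1$ which restricts to $h-\eps\sum E_j$ on $S$, for some $\eps>0$.

Let $\kappa_1$ be the Ricci-flat K\"ahler form on $S$ in this class. Complete it to a hyperk\"ahler triple, with $\kappa_2+\ii\kappa_3$ a holomorphic volume form. By the uniqueness of $\kappa_1$, and after choosing the phase of the volume form, we have
\[
\rho_1^*(\kappa_1,\kappa_2,\kappa_3)=(\kappa_1,-\kappa_2,-\kappa_3),\qquad
\rho_2^*(\kappa_1,\kappa_2,\kappa_3)=(-\kappa_1,\kappa_2,-\kappa_3).
\]

\subsubsection*{The second block}
Let $S'$ be $S$ with the complex structure whose K\"ahler form is $\kappa_2$. On $S'$, the map $\rho_2$ is a holomorphic non-symplectic involution fixing one rational curve, and $\rho_1$ is antiholomorphic. Let $W_2$ be the blow-up of $(\PP^1\times S')/(\zeta^{-1},\rho_2)$ along its two singular curves. It is a crepant resolution.

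The antiholomorphic involution $\tau_2=(\bar\zeta,\rho_1)$ lifts to $W_2$ and preserves each component of the two singular fibres. Subtracting a small multiple of the exceptional divisors from the sum of $[\kappa_2]$ and the fibre class gives a K\"ahler class on $W_2$. It restricts to $[\kappa_2]$ and is reversed by $\tau_2$.

For $i=1,2$, let $V_i$ be the complement in $W_i$ of the fibre over $\zeta\in\{0,\infty\}$. Its end is $\{0<|\zeta|<1\}\times S$. Set $N_i=H^2(S)^{\rho_i}$.

\begin{lemma}\label{lem:topology}
\begin{enumerate}
\item $V_i$ is simply connected.
\item The restriction $H^2(V_i)\to H^2(S)$ has image $N_i$, and its kernel is spanned by the components of the two singular fibres.
\item The restriction $H^3(V_i)\to H^3(S^1\times S)\cong H^2(S)$ to the end is injective, and its image is orthogonal to $N_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Before resolving, $V_i$ is the quotient of the simply connected space $\C\times S_0$ or $\C\times S'$ by an infinite dihedral group. This group is generated by elements with fixed points, so the quotient is simply connected. Resolving quotient singularities does not change the fundamental group.

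(2) The complement of the singular fibres is an $S$-bundle over an open curve with monodromy $\rho_i$, so its second cohomology is $N_i$. This gives the kernel, and shows that the image lies in $N_i$. The classes $h$ and $E_j$ extend over $W_1$, and $N_2$ extends over the orbifold that $W_2$ resolves.

(3) The two orbifolds have $H^3=0$. Each blow-up replaces a rational curve by a surface fibred over it, whose fibres are smooth conics or double lines. Such a surface has $H^3=0$, so $H^3(W_i)=0$. Injectivity now follows from the Gysin sequence $H^3(W_i)\to H^3(V_i)\to H^2(S)$. Orthogonality follows from (2) and Stokes' theorem.
\end{proof}

\subsection{The gluing}
Let $x^1,x^2\in\R/2\pi\Z$ and $x^3\in\R$, and let $\ell$ be large. Write $\zeta=\exp(-x^3+\ii x^2)$ on $V_1$ and $\zeta=\exp(x^3-\ell+\ii x^1)$ on $V_2$. The forms
\[
\Om_1=(dx^2+\ii dx^3)\wedge(\kappa_2+\ii\kappa_3),\qquad
\Om_2=-(dx^3+\ii dx^1)\wedge(\kappa_3+\ii\kappa_1)
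\]
extend to holomorphic volume forms on $V_1$ and $V_2$, with simple poles along the deleted fibres. They satisfy $\tau_1^*\Om_1=-\Om_1$ and $\tau_2^*\Om_2=-\overline{\Om}_2$.

By Haskins, Hein and Nordstr\"om \cite[Theorem D]{HHN}, the K\"ahler classes chosen above contain K\"ahler forms $\om_i$ on $V_i$ such that $(\om_i,\Om_i)$ is a Calabi--Yau structure, and $\om_1$ and $\om_2$ converge exponentially to $dx^{23}+\kappa_1$ and $dx^{31}+\kappa_2$. By \cite[Theorem E]{HHN}, such a form is determined by its class, its volume form and its limit. Hence $\tau_1^*\om_1=\om_1$ and $\tau_2^*\om_2=-\om_2$.

Let $X_i=S^1\times V_i$, where the circle has coordinate $x^i$. It carries the torsion-free $G_2$-structure $\varphi_i=dx^i\wedge\om_i+{\rm Re}\,\Om_i$. Both structures are asymptotic to
\[
\varphi_0=dx^{123}+dx^1\wedge\kappa_1+dx^2\wedge\kappa_2-dx^3\wedge\kappa_3 .
\]
Truncate $X_1$ and $X_2$, and identify them along the neck $\{0<x^3<\ell\}\cong T^2\times(0,\ell)\times S$. We obtain a compact manifold $X$. It is simply connected by Lemma \ref{lem:topology} (1) and van Kampen's theorem.

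The involutions $(-\id,\tau_1)$ of $X_1$ and $(\id,\tau_2)$ of $X_2$ both act on the neck by
\begin{equation}\label{eq:neck}
(x^1,x^2,x^3,p)\longmapsto(-x^1,x^2,x^3,\rho_1(p)).
\end{equation}
They define an involution $\iota$ of $X$, and $\iota^*\varphi_i=-\varphi_i$.

On the ends, $\varphi_i-\varphi_0$ and $*\varphi_i-*\varphi_0$ have exponentially decaying primitives, obtained by integrating in $x^3$. Cut these off near $x^3=\ell/2$, using a function of $x^3$. This gives a closed $G_2$-structure $\tilde\varphi$ and a closed 4-form $\chi$ on $X$, with $\iota^*\tilde\varphi=-\tilde\varphi$ and $\iota^*\chi=\chi$. The 3-form $\psi=\tilde\varphi-*\chi$ is exponentially small in $\ell$ with all derivatives. It satisfies $d^*\psi=d^*\tilde\varphi$ and $\iota^*\psi=-\psi$. The curvature and the injectivity radius of $\tilde\varphi$ are controlled uniformly in $\ell$.

For large $\ell$, Joyce's theorem \cite[Theorem 11.6.1]{Jbook} gives a torsion-free $G_2$-structure $\varphi=\tilde\varphi+d\eta$ which is $C^0$-close to $\tilde\varphi$. In its proof (see also \cite[Section 3]{KN}), $d\eta$ is the limit of exact forms $d\eta_j$ determined uniquely by $d\eta_0=0$ and
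\[
\Delta\eta_{j+1}=d^*\psi+\frac13d^*\big(\la d\eta_j,\tilde\varphi\ra\psi\big)+*d\,\mathcal Q(d\eta_j).
\]
Here $\mathcal Q$ is, up to sign, the nonlinear part at $\tilde\varphi$ of the map $\varphi'\mapsto*_{\varphi'}\varphi'$. We have $\mathcal Q(-\iota^*\xi)=\iota^*\mathcal Q(\xi)$, and $\iota$ is an orientation-reversing isometry. So the recursion is preserved by $\eta_j\mapsto-\iota^*\eta_j$, and therefore $\iota^*\varphi=-\varphi$. As $X$ is simply connected, $\varphi$ has holonomy $G_2$ by \cite[Proposition 10.2.2]{Jbook}.

The plane $C=\{0\}\times C\subset X_1$ is a component of the fixed locus of $\iota$. Its coassociative orientation is the complex one, because $*\varphi_1|_C=\om_1^2/2$. By adjunction, the normal bundle of $C$ in $V_1$ is $\mathcal O(-3)$. Let $c_1(L)$ be the Poincar\'e dual of the 5-manifold $S^1\times C\subset X$, co-oriented by this complex normal bundle. The involution $\iota$ preserves the submanifold and its co-orientation, so $\iota^*c_1(L)=c_1(L)$. Since $L|_C\cong\mathcal O(-3)$, we have $c_1(L)^2\cdot[C]=9$.

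\subsection{Persistence of the involution}

\begin{lemma}\label{lem:minus}
The involution $\iota$ acts as $-1$ on $H^3(X)$.
\end{lemma}

\begin{proof}
Let $c\in H^3(X)$ be $\iota$-invariant. We show that $c=0$. Write
\[
c|_{X_i}=dx^i\wedge a_i+b_i,\qquad a_i\in H^2(V_i),\quad b_i\in H^3(V_i).
\]
On the neck, $c=dx^1\wedge a+dx^2\wedge b$ with $a,b\in H^2(S)$. Lemma \ref{lem:topology} for $V_1$ gives $\rho_1^*a=a$ and $\rho_1^*b=-b$. Invariance under \eqref{eq:neck} gives the opposite signs. So $a=b=0$.

By Lemma \ref{lem:topology} again, $b_i=0$, and $a_i$ is a combination of components of the singular fibres. Each component is preserved by $\tau_i$. As $\tau_1$ is holomorphic and $\tau_2$ is antiholomorphic, $\tau_1^*a_1=a_1$ and $\tau_2^*a_2=-a_2$. In both cases $\iota^*(dx^i\wedge a_i)=-dx^i\wedge a_i$, so $c$ vanishes on $X_1$ and on $X_2$.

By the Mayer--Vietoris sequence, $c$ is the coboundary of a class in $H^2(T^2\times S)$, which we may take to be invariant. By \eqref{eq:neck}, the invariant classes form $N_1$. These extend over $X_1$, so their coboundaries vanish.
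\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Only the last assertion remains. We use the local description of the moduli space in \cite[Section 10.4]{Jbook}. Every torsion-free $G_2$-structure near $\varphi$ is isotopic to a nearby one in the slice $\{\varphi'\mid\pi^2_7(d^*\varphi')=0\}$, where the operators are those of $\varphi$. Near $\varphi$, the torsion-free elements of the slice are determined by their cohomology classes. The map $\varphi'\mapsto-\iota^*\varphi'$ fixes $\varphi$ and preserves the slice. By Lemma \ref{lem:minus}, it preserves cohomology classes. Hence it fixes every torsion-free element of the slice near $\varphi$.
\end{proof}

\section{Failure of $\eps$-regularity}\label{sec:local}

Let $B\subset\C^2$ be the unit ball with K\"ahler form $\kappa$. Give $U=\R^3\times B$ the standard $G_2$-structure, with $dx^1,dx^2,dx^3$ corresponding to $e^1,e^2,e^3$ and $\kappa=e^{45}+e^{67}$. Every closed 2-form on $U$ is the curvature of a connection of the trivial line bundle. For $0<\vartheta<\pi/2$ and a real function $u$ on $B$, set
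\[
F_\vartheta(u)=-\tan\vartheta\,dx^{23}+\frac1{\sin\vartheta}\left(\frac{\ii}2\p\bar\p u-\cos\vartheta\,\kappa\right).
\]

\begin{lemma}\label{lem:MA}
The form $F_\vartheta(u)$ satisfies \eqref{eq:G2} exactly at the points where $\det(u_{j\bar k})=1$. If $u$ is a smooth plurisubharmonic solution of this equation, then
\begin{equation}\label{eq:vlinear}
v(F_\vartheta(u))=\frac{\Delta u/4-2\cos\vartheta}{\sin^2\vartheta\cos\vartheta},
\end{equation}
where $\Delta$ is the sum of the second derivatives on $\R^4$.
\end{lemma}

\begin{proof}
This is the reduction of the dHYM equation on a surface to the Monge--Amp\`ere equation \cite{JY}. Using ${\rm SU}(2)\subset G_2$, write $F_\vartheta(u)=\lambda e^{23}+\mu_1e^{45}+\mu_2e^{67}$ at a point, with $\lambda=-\tan\vartheta$. The eigenvalues of $(u_{j\bar k})$ are $\cos\vartheta+\mu_k\sin\vartheta$. The equation \eqref{eq:G2} is $\lambda+\mu_1+\mu_2=\lambda\mu_1\mu_2$, which says that their product is 1. In this case,
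\[
v=|1-\mu_1\mu_2-\lambda(\mu_1+\mu_2)|=\frac{|\mu_1+\mu_2|}{\sin\vartheta\cos\vartheta}.
\]
Since $\Delta u/4\ge2$, this gives \eqref{eq:vlinear}.
\end{proof}

The volume is thus linear in $u$, although the equation is not. We combine this with the discontinuity of the complex Monge--Amp\`ere operator in $L^1$, a phenomenon found by Cegrell \cite{Ceg} and Lelong \cite{Lel}. Related singular solutions of $\det(u_{j\bar k})=1$ were constructed by Wang and Wang \cite{WW}. We need the following version for smooth solutions.

\begin{lemma}\label{lem:approx}
Let $f\not\equiv0$ be holomorphic near $\overline B$ with $|f|\le1$, and let $c>0$. For $0<\delta<1$, there are smooth plurisubharmonic solutions $u_\delta$ of $\det(u_{j\bar k})=1$ on $B$ such that
\[
u_\delta\le1+c\log(|f|^2+\delta),\qquad u_\delta\to|z|^2+c\log|f|^2\ \mbox{ in }L^1(B)\mbox{ as }\delta\to0 .
\]
\end{lemma}

\begin{proof}
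Set $g_\delta=c\log(|f|^2+\delta)$. By Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS}, there is a strictly plurisubharmonic solution $u_\delta\in C^\infty(\overline B)$ with boundary values $1+g_\delta$. The complex Hessian of $g_\delta$ is non-negative and has rank at most one. The comparison principle gives
\begin{equation}\label{eq:sandwich}
|z|^2+g_\delta\le u_\delta\le1+g_\delta .
\end{equation}

Fix $0<\eta<c$. The function $H=|z|^2+(c-\eta)\log|f|^2+\eta$ is a smooth plurisubharmonic solution on $B_\delta=B\cap\{|f|^2>\delta\}$. We claim that $u_\delta\le H$ on $\p B_\delta$ when $\delta$ is small. Where $|f|^2=\delta$, this follows from \eqref{eq:sandwich} once $\eta\log(1/\delta)\ge1+c\log2$. On $\p B$, we need
\[
c\log\left(1+\frac\delta{|f|^2}\right)\le\eta+\eta\log\frac1{|f|^2}.
\]
If $|f|^2\ge\sqrt\delta$, the left side is at most $c\sqrt\delta$, which is at most $\eta$ for small $\delta$. If $\delta\le|f|^2\le\sqrt\delta$, it is at most $c\log2$, which is at most $(\eta/2)\log(1/\delta)$ for small $\delta$. This proves the claim.

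By comparison, $u_\delta\le H$ on $B_\delta$. Letting $\delta\to0$ and then $\eta\to0$, and using the lower bound in \eqref{eq:sandwich}, we see that $u_\delta\to|z|^2+c\log|f|^2$ wherever $f\ne0$. Dominated convergence completes the proof.
\end{proof}

\begin{theorem}\label{thm:local}
Statements (1) and (2) of Theorem \ref{main:local} hold. In (2), we may take $F_0=F_\vartheta(|z|^2)$ for any $\vartheta\in(0,\pi/2)$.
\end{theorem}

\begin{proof}
(1) Let $\{\xi_k\}$ be dense in the unit disc. Set $f_j=2^{-j}\prod_{k\le j}(z_1-\xi_k)$ and $\vartheta_j=1/j$. Apply Lemma \ref{lem:approx} to $f_j$, choosing first $c$ and then $\delta$ small. We obtain solutions $u_j$ with
\[
\big\|u_j-|z|^2\big\|_{L^1(B)}\le\vartheta_j^3\qquad\mbox{and}\qquad u_j\le-j\ \mbox{ on }\{f_j=0\}.
\]
Let $F_j=F_{\vartheta_j}(u_j)$. For a non-negative test function $\chi$ on $U$, \eqref{eq:vlinear} gives
\[
\int_U\chi\,(v(F_j)-1)\,\vol=\big(v(F_{\vartheta_j}(|z|^2))-1\big)\int_U\chi\,\vol+\int_U\frac{(u_j-|z|^2)\,\Delta\chi}{4\sin^2\vartheta_j\cos\vartheta_j}\,\vol .
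\]
The first term tends to zero because $F_\vartheta(|z|^2)=-\tan\vartheta\,dx^{23}+\tan(\vartheta/2)\,\kappa$. The second is $O(\vartheta_j)$. Since $v\ge1$, this proves the first assertion.

Suppose that a subsequence of $F_j$ is bounded on a non-empty open set. Then $\Delta u_j$ is bounded on a ball $B'\subset B$, which we may centre at a point $p$ with $z_1(p)=\xi_k$ for some $k$. The $u_j$ are bounded in $L^1(B')$, so the mean value inequality bounds $u_j(p)$ from below. This contradicts $u_j(p)\le-j$ for $j\ge k$.

(2) The functions $c\log|f|^2$, with $c>0$ and $f\not\equiv0$ holomorphic on $B$, are dense among plurisubharmonic functions on $B$ in $L^1_{\rm loc}$, by \cite[Theorem 4.2.13]{Hor}. After a dilation, we may assume that $f$ is holomorphic near $\overline B$. Multiplying $f$ by a constant only adds a constant to $c\log|f|^2$. Hence Lemma \ref{lem:approx} and a diagonal argument give smooth plurisubharmonic solutions $u_j$ with
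\[
u_j\to|z|^2+2\sin\vartheta\,\phi\qquad\mbox{in }L^1_{\rm loc}(B).
\]
Then $F_\vartheta(u_j)\to F_0+\ii\p\bar\p\phi$ as currents. The volumes are locally bounded by \eqref{eq:vlinear}. If $\phi$ is smooth and strictly plurisubharmonic, the complex Hessian of the limit function has determinant greater than 1 everywhere. By Lemma \ref{lem:MA}, the limit form satisfies \eqref{eq:G2} nowhere.
\end{proof}

\begin{remark}
For the real Fourier--Mukai transform of a graph, $V$ is the volume of the graph \cite{KYFM}, and $\eps$-regularity follows from Allard's theorem. The connections above are invariant under translations of $\R^3$, but their curvature does not vanish on the orbits, so they are not transforms of graphs over $B$.
\end{remark}

\appendix
\section{Notation}\label{app}

\begin{center}
\begin{tabular}{|l|l|}
\hline
Symbol & Meaning\\ \hline\hline
$F$ & $-\ii$ times the curvature of a Hermitian connection\\
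$\Mm(\varphi,L)$, $\Mm(\Phi,L)$ & Smooth dDT connections of $L$ modulo gauge\\
$v(F)$, $V(F)$ & $\sqrt{\det(\id+F^\sharp)}=|e^F|$ and its integral\\
$\pi^k_\ell$ & The projection onto the irreducible summand $\Lambda^k_\ell$\\
$\sigma_k$ & Elementary symmetric functions of the $\lambda_j$ in \eqref{eq:normal}\\
$\Theta$, $P$ & $\operatorname{artanh}$ and $\pi^2_7\circ\Theta$\\
$K$ & The set $P^{-1}(0)$ of principal dDT forms\\
$\iota$, $C$ & An involution reversing $\varphi$ and a coassociative fixed component\\
\hline
\end{tabular}
\end{center}

\end{document}
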